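# A short proof of the Ros–Rosenberg theorem for special Weingarten surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nelli, Pipoli and Tassi proved that a compact embedded special Weingarten surface in a half-space, bounded by a sufficiently small strictly convex planar curve, is a disk, provided the Weingarten relation has a linear lower bound. We give a proof consisting of one reflection lemma and two second-derivative tests. It uses no catenoids, no limaçon, and no division into low and tall surfaces. It gives an explicit threshold, weakens the linear bound to subquadratic growth, and also yields their second theorem.

## 1. Introduction

Write points of $\mathbb R^3$ as $(x,z)$ with $x\in\mathbb R^2$. Identify $P=\{z=0\}$ with $\mathbb R^2$, and let $\mathbb R^3_+=\{z\ge0\}$. Let $\Gamma\subset P$ be a closed strictly convex curve. As in [NPT], this means that its minimum and maximum curvatures satisfy $0<\lambda\le\Lambda$. Let $\Omega$ be the open planar domain bounded by $\Gamma$.

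A *Weingarten function* is a $C^1$ function $f:[\alpha,b)\to\mathbb R$, $b\le\infty$, with $f'<0$ and $f(\alpha)=\alpha>0$. An *$f$-surface* is an oriented surface, $C^2$ up to its boundary, whose principal curvatures $\kappa_1\ge\kappa_2$ satisfy $\kappa_2=f(\kappa_1)$. Spheres have positive curvatures with respect to the inner normal. Every $f$-surface satisfies
$$\kappa_2\le\alpha\le\kappa_1.\tag{1}$$

Throughout, $\Sigma\subset\mathbb R^3_+$ is a compact, connected, embedded $f$-surface with $\partial\Sigma=\Gamma$. Connectedness is also assumed in [NPT] (see its abstract), since otherwise one could add a disjoint sphere. We say that $\Sigma$ has *Ros–Rosenberg form* if it is a closed topological disk and one of the following holds:

- $\Sigma$ is a vertical graph over $\overline\Omega$;
- $\Sigma\cap(\Omega\times[0,\infty))$ is a vertical graph over $\Omega$, and the rest of $\Sigma$ is a graph over an annulus in $\Gamma\times[0,\infty)$ along the outer normals of that cylinder.

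### Known results

Ros and Rosenberg [RR] proved, using rescaling and compactness, that $\Sigma$ has this form if its mean curvature is a sufficiently small positive constant. Semmler [Se] gave a proof by barriers and treated hyperbolic space. That method was developed further in [NP] and [NPR]. Nelli, Pipoli and Tassi used it to prove the following theorem, of which I know no other proof.

**Theorem** ([NPT, Theorem 5.1]). *Let $g:[\alpha_0,\infty)\to\mathbb R$ be a Weingarten function such that, for some $m_0<0$,*
$$g(t)\ge(1-m_0)\alpha_0+m_0t\qquad\text{for all }t\ge\alpha_0.\tag{2}$$
*There is $d_0$, depending on $\Gamma$ and $g$, such that $\Sigma$ has Ros–Rosenberg form whenever $f(t)=g(dt)/d$ with $d>d_0$.*

Their second result, [NPT, Theorem 5.6], replaces (2) by pinching conditions on $\alpha$ and on the zero of $f$.

### The result

Put
$$R=\frac1\lambda,\qquad \rho=\frac1\Lambda,\qquad r=\sqrt{\rho^3/R},\qquad \varepsilon=15\alpha R^2 .$$
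Then $r\le\rho\le R$.

**Theorem 1.** *If $\varepsilon\le R$, $\;1/r<b$ and $f(1/r)>-1/\varepsilon$, then $\Sigma$ has Ros–Rosenberg form.*

The first hypothesis gives $\alpha<1/r$, so $f(1/r)$ is defined.

**Corollary 2.**

1. *[NPT, Theorem 5.1] holds with*
$$d_0=\frac{15\alpha_0}{\lambda}\max\bigl\{1,\ |m_0|(\Lambda/\lambda)^{3/2}\bigr\}.$$
2. *That theorem remains true, for some $d_0$, if (2) is weakened to $g(t)=o(t^2)$ as $t\to\infty$.*
3. *$\Sigma$ has Ros–Rosenberg form if $\alpha\le\lambda/15$ and $f(\beta)=0$ for some $\beta>1/r$. This contains [NPT, Theorem 5.6].*

*Proof.* For $f(t)=g(dt)/d$ we have $\alpha=\alpha_0/d$ and $\varepsilon=15\alpha_0R^2/d$.

In part 1, $d>d_0$ gives $\varepsilon\le R$ and $\varepsilon\le r/|m_0|$. By (2), $f(1/r)>m_0/r\ge-1/\varepsilon$.

In part 2, both $\varepsilon$ and $\varepsilon f(1/r)=15\alpha_0R^2g(d/r)/d^2$ tend to $0$ as $d\to\infty$.

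In part 3, $\varepsilon\le R$ and $f(1/r)>0$. The hypotheses of [NPT, Theorem 5.6] include $\beta>\sqrt{\Lambda^3/\lambda}=1/r$ and, for some $\eta\in(0,2/3)$,
$$\alpha\le\frac{8\eta\sqrt{\lambda^5\Lambda^3}}{\bigl(9\sqrt{\Lambda^3}+2\sqrt{\lambda^3}(\cosh\eta-1)\bigr)^2+4\eta^2\lambda^3}.$$
The right side is less than $16\lambda/243<\lambda/15$. ∎

### What is new

The overall plan comes from [RR, Se, NPT]: find a thin vertical column and a wide, low horizontal disk inside the enclosed region, then widen the column. The radius $r$ is the one found in [NPT]. The simplification is that the constructions used to carry out this plan can be dropped.

| In [NPT] | Here |
|---|---|
| Separate cases for low and tall surfaces, with sweeps by half-cylinders, hemispheres and spherical caps | One maximum of a quadratic polynomial and one tilted reflection (Step 1) |
| The limaçon of Pascal, applied twice | The triangle and Cauchy–Schwarz inequalities (Steps 1 and 2) |
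| Weingarten catenoids, their height integrals, and sliding in two directions | The minimum of an elementary function whose level sets are pieces of tori (Step 3) |

No auxiliary solution of any Weingarten equation is needed. This is why a single value of $f$ replaces the global condition (2). No result of [NPT] is used.

## 2. Preliminaries

Write $D(a,s)$ for an open planar disk, and $n(q)$ for the outer unit normal of $\Gamma$ at $q$. Besides the Jordan–Brouwer theorem and invariance of domain, we use two classical facts.

**Blaschke's rolling theorem** [Bl]. *For every $q\in\Gamma$,*
$$D(q-\rho n(q),\rho)\subset\Omega\subset D(q-Rn(q),R).$$

Thus the compact convex set
$$K=\{k\in P: D(k,\rho)\subset\Omega\}$$
contains every point $q-\rho n(q)$. The union of the closed disks $\overline D(k,\rho)$, $k\in K$, is convex and contains $\Gamma$, so it equals $\overline\Omega$.

**Alexandrov's tangency principle** [Al]. *Let the upward-oriented graphs of $u_1,u_2$ be $f$-surfaces, with $u_1(0)=u_2(0)$ and $Du_1(0)=Du_2(0)$. If $u_1\le u_2$ on a small disk or half-disk centered at $0$, then $u_1=u_2$ there.*

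For completeness, we recall why umbilics cause no difficulty. Extend $f$ from the relevant compact interval to a $C^1$ function on $\mathbb R$ with $f'<0$. The expression $\kappa_2-f(\kappa_1)$ is locally Lipschitz in $(Du,D^2u)$. Adding a matrix $B\ge0$ to $D^2u$ decreases neither $\kappa_i$, and increases their sum by an amount comparable to $\operatorname{tr}B$. Hence $w=u_2-u_1\ge0$ satisfies
$$c_1\operatorname{tr}(D^2w)_+-c_2\operatorname{tr}(D^2w)_--c_2|Dw|\le0$$
with $c_1,c_2>0$. The left side can be written as $a_{ij}w_{ij}+b_iw_i$, with bounded coefficients and $(a_{ij})$ uniformly elliptic. Hopf's strong maximum principle and boundary lemma [GT, §3.2] give $w=0$.

### The enclosed region

Attach the half-cylinder $C=\Gamma\times(-\infty,0]$ to $\Sigma$. The connected, properly embedded surface $\Sigma\cup C$ is the boundary of an open set $W$ such that
$$W\cap\{z<0\}=\Omega\times(-\infty,0)$$
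and $W\cap\mathbb R^3_+$ is bounded.

By (1), $\Sigma$ is not flat, so a highest point of $\Sigma$ is an interior point. There the principal curvatures with respect to the outer normal of $W$ are nonpositive. By (1) and connectedness, $\Sigma$ is therefore oriented by the inner normal. The second-derivative test now gives:

**(I)** If an open set $U\subset W$ has smooth boundary near $p\in\partial U\cap(\Sigma\setminus\Gamma)$, then $\kappa_1(p)$ and $\kappa_2(p)$ are at most the corresponding principal curvatures of $\partial U$ for its inner normal.

Taking $U=\Omega\times(-\infty,0)$ and using (1), we see that $\Sigma$ misses $\Omega$. Since $W$ is open,
$$W\cap P=\Omega.\tag{3}$$
Put $V=(W\cap\mathbb R^3_+)\cup\Sigma=\overline W\cap\mathbb R^3_+$. Near each point of $\Sigma\setminus\Gamma$, the sets $V$ and $\overline W$ coincide. Together with (3), this shows that $V$ is the closure of $W\cap\mathbb R^3_+$.

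A *chord* is a pair of distinct points of $\Sigma$. Suppose there is no vertical chord. Then vertical projection is injective on $\Sigma$. The image of $\Sigma\setminus\Gamma$ is bounded, closed in $P\setminus\Gamma$, and open by invariance of domain. So it equals $\Omega$, and $\Sigma$ is a graph over $\overline\Omega$.

From now on we assume that vertical chords exist. Let $T>0$ be the supremum of the heights of their midpoints.

## 3. The reflection lemma

The following lemma is Alexandrov's method, expressed through midpoints of chords as in Korevaar–Kusner–Solomon [KKS], where tilted planes are also used. We give the full proof, including contacts on $\Gamma$. No smallness assumption is needed.

**Lemma 3.** *There is $q_0\in\Gamma$ with $(q_0,2T)\in\Sigma$. Moreover, let $p=(x,z)\in V$ and $p'=(x',z')\in\mathbb R^3$. Then $p'\in W$ in each of the following cases:*

- **(a)** *$z'=z$, and $|x'-k|<|x-k|$ for all $k\in K$;*
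- **(b)** *$z'>z$, and $|p'-q|<|p-q|$ for all $q\in\Gamma$;*
- **(c)** *$x'=x$, $\;z'<z$, and $z+z'>2T$.*

*Proof.* Fix a unit vector $\nu$ with $\nu=e_3$ or $\nu_3\le0$. The *level* of a pair $\{p,p'\}$ is $\frac12(p+p')\cdot\nu$. Put
$$t_0=\max_{k\in K}k\cdot\nu\quad\text{if }\nu_3=0,\qquad t_0=\max_{q\in\Gamma}q\cdot\nu\quad\text{otherwise}.$$
Let $t$ be the least number $\ge t_0$ that bounds from above the levels of all chords parallel to $\nu$. Let $\sigma$ be the reflection in the *mirror* $\{p:p\cdot\nu=t\}$.

**(i)** *If $p\in V$, $p'=p-s\nu$ with $s>0$, and $\{p,p'\}$ has level greater than $t$, then $p'\in W$.*

The closed ray from $p$ in direction $\nu$ contains a point $p_+\in\Sigma$. For $\nu_3\ge0$ this holds because $V$ is bounded. For $\nu_3<0$ it holds because $p\cdot\nu>t_0$, so the ray reaches $P$ outside $\overline\Omega$.

The segment $(p,p']$ misses $\Sigma$, since a point of $\Sigma$ on it would form with $p_+$ a chord of level greater than $t$. The segment either lies in $\mathbb R^3_+$, or is vertical and starts above $P$, so it could reach $C$ only through $\Gamma$. Hence it misses $\partial W$.

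This proves (i) for $p\in W$. For $p\in\Sigma$, approximating $p$ from $W\cap\mathbb R^3_+$ gives $p'\in\overline W$, and so again $p'\in W$.

**(ii)** *If $t>t_0$, some sequence of chords parallel to $\nu$ converges to a pair $\{q,\sigma q\}$ with $q\in\Gamma$. Possibly $\sigma q=q$.*

Consider all convergent sequences of chords parallel to $\nu$ whose levels tend to $t$. Let $Z\subset\Sigma$ be the set of limits of their endpoints. It is nonempty, closed and $\sigma$-invariant. Suppose $Z\cap\Gamma=\emptyset$, and take $p\in Z$ with $p\cdot\nu\ge t$.

By (i), $\sigma$ maps the part of $V$ beyond the mirror into $\overline W$. If $\sigma p\ne p$, then $\sigma\Sigma$ touches $\Sigma$ from one side at $\sigma p$, with the same inner normal. If $\sigma p=p$, then $\nu$ is tangent to $\Sigma$ at $p$, being the direction of chords shrinking to $p$. The two surfaces again have the same normal, and they are ordered over a half-disk.

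In both cases the tangency principle shows that $\Sigma$ and $\sigma\Sigma$ coincide near $\sigma p$, and hence near $p$. Nearby points of $\Sigma$ off the mirror are thus endpoints of chords of level $t$. As $Z$ is closed, it contains neighborhoods of $p$ and $\sigma p$ in $\Sigma$. So $Z$ is open, and $Z=\Sigma\supset\Gamma$ by connectedness. This contradiction proves (ii).

For $\nu=e_3$ we have $t=T>0=t_0$. Thus (ii) gives $q_0$, and (i) gives (c).

In cases (a) and (b), take $\nu=(p-p')/|p-p'|$. The distance hypothesis says exactly that $\{p,p'\}$ has level greater than $t_0$. By (i), it suffices to prove $t=t_0$. Suppose $t>t_0$, and take $q$ from (ii).

*Case $\nu_3<0$.* The point $\sigma q=q+2(t-q\cdot\nu)\nu$ of $\Sigma$ lies below $P$, which is impossible.

*Case $\nu_3=0$ and $\sigma q\ne q$.* By (i) and (3), the open segment from $q$ to $\sigma q$ lies in $\Omega$. Both endpoints therefore lie on $\Gamma$, and we may assume $q\cdot\nu>t$. The point $k=q-\rho n(q)\in K$ has $k\cdot\nu<t$, so $|\sigma q-k|<|q-k|=\rho$. Hence $\sigma q\in\Omega$, a contradiction.

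*Case $\nu_3=0$ and $\sigma q=q$* (compare [GNN, Lemma 2.1]). With the same $k$, we have $\rho\,n(q)\cdot\nu=t-k\cdot\nu>0$. Thus $\nu$ is transverse to $\Gamma$ and tangent to $\Sigma$ at $q$, so the tangent plane there is $P$. Near $q$, the surface is the graph of a function $v\ge0$ over one side of $\Gamma$, with $v|_\Gamma=0$ and $Dv(q)=0$.

The Hessian $D^2v(q)$ is then positive semidefinite and vanishes in the direction of $\Gamma$. It is nonzero by (1). Hence $v_{\nu\nu}>0$ near $q$. On each nearby line parallel to $\nu$, the function $v$ is nonnegative, strictly convex, and zero at the endpoint on $\Gamma$. It is therefore strictly monotone. So no chords parallel to $\nu$ shrink to $q$, a contradiction. ∎

## 4. Proof of Theorem 1

Place the origin at $q_0-Rn(q_0)$. Then
$$|q_0|=R,\qquad \Omega\subset D(0,R),\qquad |k|\le R-\rho\quad\text{for }k\in K.$$
Steps 1–3 show that $\overline\Omega\times(0,T]\subset W$. Step 4 reads off the conclusion.

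### Step 1. A wide, low disk

*There is $\delta$ with $0<\delta\le\varepsilon$ and $\delta<T$ such that*
$$\overline D(0,2R)\times[\delta,T]\subset W.\tag{4}$$

Let $p_1=(x_1,z_1)$ maximize
$$\Phi=z+\alpha|x|^2$$
on $\Sigma\cap\{|x|\le4R\}$. Since $\Phi(q_0,2T)=2T+\alpha R^2>\max_\Gamma\Phi$, we have $p_1\notin\Gamma$.

Suppose $|x_1|<4R$. Then $\Sigma$ touches the paraboloid $\{\Phi=\Phi(p_1)\}$ from below. Since $\alpha R\le1/15$, both principal curvatures of the paraboloid at $p_1$, for the downward normal, are at least
$$2\alpha\,(1+4\alpha^2|x_1|^2)^{-3/2}\ge2\alpha\,(15/17)^3>\alpha.$$
Depending on its orientation at $p_1$, the surface $\Sigma$ has $\kappa_2>\alpha$ or $\kappa_1<-\alpha$ there. Both contradict (1).

So $|x_1|=4R$, and $\Phi(p_1)\ge2T+\alpha R^2$ gives
$$\delta:=2T-z_1\le15\alpha R^2=\varepsilon.$$

Suppose $z_1\le T$. Then $T\le\delta\le R$. The point $(q_0,2T)$ is higher than $p_1$ and within distance $\sqrt8\,R$ of every point of $\Gamma$, whereas $p_1$ is at distance at least $3R$ from $\Gamma$. Lemma 3(b) gives $(q_0,2T)\in W$, which is false. Hence $\delta<T<z_1$.

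By Lemma 3(c), $\{x_1\}\times[\delta,T]\subset\overline W$. Since $x_1\notin\overline\Omega$, this segment lies in $V$, so $\delta\ge0$. For $|x|\le2R$ and $k\in K$ we have
$$|x-k|<3R<|x_1-k|.$$
Lemma 3(a) now gives (4). Finally, $\delta\ne0$ by (3) and (4).

### Step 2. A thin column

Call $a\in K$ *good* if $D(a,r)\times[0,\delta]\subset W$. We show that a good point exists.

Put $\theta=\rho/R$ and $a_0=(1-\theta)q_0=q_0-\rho n(q_0)\in K$. For $k\in K$ we have $|k|\le(1-\theta)R$, and therefore $|q_0-k|\ge\rho$ and
$$
\begin{aligned}
|a_0-k|^2&=(1-\theta)|q_0-k|^2+\theta|k|^2-\theta(1-\theta)R^2\\
&\le(1-\theta)\bigl(|q_0-k|^2-\rho^2\bigr).
\end{aligned}
$$
If $|x-a_0|<r=\sqrt\theta\,\rho$, the triangle and Cauchy–Schwarz inequalities give
$$|x-k|<\sqrt\theta\,\rho+\sqrt{1-\theta}\,\sqrt{|q_0-k|^2-\rho^2}\le|q_0-k|.$$
Lemma 3(c), applied to $(q_0,2T)$, shows that $\{q_0\}\times[0,\delta]\subset V$. By Lemma 3(a), $a_0$ is good.

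### Step 3. Widening the column

*If $a$ is good, then*
$$\overline D(a,\rho)\times(0,\delta]\subset W.\tag{5}$$

Let $p=(x,z)$ minimize the proper function
$$\Psi=|x-a|+\sqrt{\delta^2-z^2}$$
on the closed set $\{0\le z\le\delta\}\setminus W$.

Suppose $0<z<\delta$. Since $a$ is good, $|x-a|\ge r$. The open set $U=\{0<z<\delta,\ \Psi<\Psi(p)\}$ lies in $W$ and has $p$ on its boundary, so $p\in\Sigma\setminus\Gamma$.

Near $p$, the boundary of $U$ is obtained by rotating a circular arc of radius $\delta$ about the vertical line through $a$. The arc bulges toward the axis. For the inner normal of $U$, the principal curvature along the meridian is $-1/\delta$, and the other is positive and at most $1/|x-a|\le1/r$. By (I),
$$\kappa_1(p)\le1/r,\qquad \kappa_2(p)\le-1/\delta\le-1/\varepsilon.$$
But $\kappa_2(p)=f(\kappa_1(p))\ge f(1/r)>-1/\varepsilon$, a contradiction.

If $z=0$, then $x\notin\Omega$, so $|x-a|\ge\rho$. If $z=\delta$, then $|x|>2R$ by (4), so $|x-a|>R+\rho\ge\delta+\rho$. In both cases $\Psi(p)\ge\rho+\delta$. Since $\Psi<\rho+\delta$ on $\overline D(a,\rho)\times(0,\delta]$, this proves (5).

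By (5) and (3), every point of $K$ within distance $\rho-r$ of a good point is good. If $r<\rho$, it follows from Step 2 and the convexity of $K$ that every point of $K$ is good. If $r=\rho$, then $\rho=R$ and $K=\{a_0\}$, so the same is true. The disks $\overline D(a,\rho)$, $a\in K$, cover $\overline\Omega$. Hence (4) and (5) give
$$\overline\Omega\times(0,T]\subset W.\tag{6}$$

### Step 4. The two graphs

Let $x\in\overline\Omega$. By (6) and the boundedness of $V$, the ray $\{x\}\times(0,\infty)$ meets $\Sigma$, and does so only above height $T$. By the definition of $T$, it meets $\Sigma$ exactly once, say at height $u(x)$. The graph of $u$ is the compact set $\Sigma\cap(\overline\Omega\times[T,\infty))$, so $u$ is continuous. By (3), $\Sigma\cap(\Omega\times[0,\infty))$ is the graph of $u|_\Omega$.

Every other point of $\Sigma$ lies on exactly one of the horizontal rays
$$\{(q+s\,n(q),z):s\ge0\},\qquad q\in\Gamma,\ z\ge0.$$
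Along such a ray, the distance from $q+s\,n(q)$ to each $k\in K$ is strictly increasing. By Lemma 3(a), all points of the ray that precede a point of $\Sigma$ lie in $W$. So the ray meets $\Sigma$ at most once. It meets $\Sigma$ exactly when its initial point lies in $V$, that is, in the annulus
$$A=\{(q,z):q\in\Gamma,\ 0\le z\le u(q)\}.$$
Thus the rest of $\Sigma$ is a normal graph over $A$.

Finally, let $\pi:P\to\overline\Omega$ be the nearest-point projection. We have shown that $(x,z)\mapsto(\pi(x),z)$ is a continuous bijection from the compact surface $\Sigma$ onto $\operatorname{graph}(u)\cup A$. The latter is a closed disk with a collar attached along its boundary. Hence $\Sigma$ is a closed disk. ∎

**Remark.** Away from $\Gamma$, the surface is transverse to the lines defining these graphs. Indeed, in the notation of Lemma 3, suppose $\nu$ is tangent at $p\in\Sigma\setminus\Gamma$ and $p\cdot\nu>t$. The half-disk argument in (ii), applied to the parallel mirror through $p$, produces chords of level $p\cdot\nu>t$, which is impossible.
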